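\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\zF{\mathbb F}
\def\zZ{\mathbb Z}
\def\E{\mathbb E}
\def\cS{\mathcal S}
\def\Hom{\mathsf{Hom}}
\def\hom{\mathsf{hom}}
\def\Aut{\mathsf{Aut}}
\def\Var{\mathrm{Var}}
\def\ang#1{\langle#1\rangle}
\let\sse=\subseteq
\let\ve=\varepsilon

\begin{document}
\title{Counting homomorphisms from a random graph\\ modulo an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolaitis and Kopparty determined the distribution, modulo a prime, of the number of homomorphisms from a fixed graph to the random graph $G(n,1/2)$, and derived a modular convergence law from it. We decide whether such a law holds for homomorphisms in the opposite direction, from $G(n,1/2)$ to a fixed graph $H$. For every $H$ it holds modulo all but finitely many primes. The limit is then a polynomial in independent uniform variables, indexed by the prime direct factors of certain weighted subgraphs of $H$. Exceptions are unavoidable: for every prime $p$ we construct a graph $H$ for which the distribution modulo $p$ converges along no residue class of $n$.
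\end{abstract}

\section{Introduction}

This paper is about the residues of homomorphism counts of a random graph. Let $G_n=G(n,1/2)$ be the uniformly random simple graph on $n$ vertices. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''. The number of homomorphisms from a fixed graph to $G_n$ is a polynomial of bounded degree in the edge indicators, and its residues are well understood. The number of homomorphisms from $G_n$ to a fixed graph is a partition function, a sum over exponentially many maps, and its degree is in general unbounded. We ask whether its residues have a limit distribution, and what this distribution is.

\paragraph{Homomorphisms and weighted graphs}
Target graphs, denoted by $H$, are finite and undirected and may have loops. Source graphs, denoted by $G$, are simple. A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that sends edges to edges. We write $\Hom(G,H)$ for the set of homomorphisms and $\hom(G,H)$ for their number. A \emph{weighted graph} also carries a function $\mu$ from $V(H)$ to $\zZ$ or to $\zF_p$, and its \emph{partition function} is
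\[
Z_H(G)=\sum_{\sigma\in\Hom(G,H)}\ \prod_{v\in V(G)}\mu(\sigma(v)).
\]
Isomorphisms of weighted graphs have to preserve weights. The weight of a set of vertices is the sum of the weights of its members.

Let $N(x)$ be the neighborhood of $x$ in $H$. For a set $S$, let $N(S)$ be the set of \emph{common} neighbors of its members, with $N(\emptyset)=V(H)$. Sets of the form $N(S)$ are called \emph{closed}. By a \emph{clique} of $H$ we always mean a nonempty set $K$ with $K\sse N(K)$, so all its vertices have loops.

\paragraph{Modular counting}
Three mechanisms can keep $Z_H(G_n)$ from being uniform modulo a prime $p$. First, a homomorphism from $G_n$ can use only a part of $H$: whp its image contains a vertex adjacent to the whole image. Second, as Faben and Jerrum \cite{FJ} observed, an automorphism of $H$ of order $p$ cancels all homomorphisms except those into its set of fixed points. Third, $Z_{H_1\times H_2}=Z_{H_1}Z_{H_2}$, and a product of uniform residues is not uniform. Here $H_1\times H_2$ is the \emph{direct product}, in which adjacency is coordinatewise and weights are multiplied.

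The following definitions reflect these mechanisms. Distinct vertices with the same neighborhood are \emph{twins}. A weighted graph over $\zF_p$ is a \emph{cone} if it has no twins, no vertices of weight $0$, and a vertex $o$ of weight $1$ with $N(o)=V(H)$. A cone is
\begin{itemize}
\item \emph{$p$-rigid} if $p$ does not divide $|\Aut(H)|$;
\item \emph{prime} if it has more than one vertex and is not a direct product of two smaller cones;
\item \emph{tame} if each of its closed cliques has nonzero weight.
\end{itemize}

\paragraph{The existing results}
Loebl, Matou\v sek and Pangr\'ac \cite{LMP} proved that the number of triangles of a random graph is asymptotically uniform modulo a prime. Kolaitis and Kopparty \cite{KK} proved that the numbers of copies of finitely many nonisomorphic connected graphs, each having an edge, are asymptotically uniform and independent modulo any integer. DeMarco, Kahn and Redlich \cite{DKR} extended this to sparse random graphs. It follows from \cite{KK} that $\hom(F,G_n)$ modulo a prime converges in distribution along residue classes of $n$, for every fixed $F$. This is the basis of their \emph{modular convergence law} for first-order logic with a quantifier counting modulo a prime.

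The work on $\hom(G,H)$ modulo a prime for a fixed $H$ has been concerned with worst-case complexity. It was begun in \cite{FJ}, and the classification was completed by Bulatov and Kazeminia \cite{BK}. We know of no published limit law for these residues on random graphs. Counting homomorphisms to $H$ involves quantification over sets of vertices, which lies outside the logic of \cite{KK} and is known to destroy limit laws in other settings \cite{KS,LB}.

Our first theorem shows that tame cones have no further obstacles to uniformity.

\begin{theorem}\label{the:uniform}
Let $m\ge2$ and let $H_1,\dots,H_\ell$ be graphs with integer weights. Suppose that, for every prime $p$ dividing $m$, their reductions modulo $p$ are pairwise nonisomorphic tame $p$-rigid prime cones. Then $(Z_{H_1}(G_n),\dots,Z_{H_\ell}(G_n))$ modulo $m$ converges to the uniform distribution on $\zZ_m^\ell$.
\end{theorem}

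\begin{example}
Let $H$ be the path on three vertices with all loops and unit weights. Homomorphisms to $H$ are the Widom--Rowlinson configurations. This cone is prime, it has two automorphisms, and its closed cliques have one or two vertices. Hence the number of Widom--Rowlinson configurations of $G_n$, which is always odd, is asymptotically uniform modulo every odd $m$.
\end{example}

From Theorem~\ref{the:uniform} we obtain a modular convergence law, together with the form of the limit.

\begin{theorem}\label{the:law}
Let $H$ be a graph and let $p$ be a prime that does not divide the size of any closed clique of $H$; for instance, let $p>|V(H)|$. One can compute pairwise nonisomorphic tame $p$-rigid prime cones $H_1,\dots,H_\ell$ and polynomials $P_0,\dots,P_{p-2}$ over $\zF_p$ such that whp
\[
\hom(G_n,H)\equiv P_{n\bmod(p-1)}\bigl(Z_{H_1}(G_n),\dots,Z_{H_\ell}(G_n)\bigr)\pmod p.
\]
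Consequently, along $n\equiv e\pmod{p-1}$ the residue of $\hom(G_n,H)$ converges in distribution to the value of $P_e$ at a uniformly random point of $\zF_p^\ell$.
\end{theorem}

In contrast with homomorphisms to $G_n$, the law does not hold without a hypothesis.

\begin{theorem}\label{the:failure}
For every prime $p$ there is a graph $H$ such that, along every infinite arithmetic progression of values of $n$,
\[
\liminf\Pr[\,p\nmid\hom(G_n,H)\,]=0\qquad\text{and}\qquad
\limsup\Pr[\,p\nmid\hom(G_n,H)\,]>1/8.
\]
\end{theorem}

We do not classify which of the pairs $(H,p)$ excluded from Theorem~\ref{the:law} obey the law, and we consider only the edge probability $1/2$.

\section{Outline of the proof}

Most of the work goes into Theorem~\ref{the:uniform}. We have to show that every nontrivial linear combination $Z$ of the $Z_{H_k}$ has small bias.

\smallskip
\textbf{Making the degree bounded.}
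Take disjoint pairs of vertices of $G$ such that any two vertices from different pairs are adjacent. Regard $Z$ as a function of the bits that tell which of the pairs are edges. Its degree is then bounded by a constant that depends only on the targets. Its bias is small if the coefficients of top degree form a large diagonal tensor. These coefficients are linear combinations of partition functions with some vertices pinned, so we need whp a place in $G_n$ where finitely many such functions take prescribed values.

\smallskip
\textbf{Gadgets from rigidity.}
The indicator of prescribed values is a polynomial, and its monomials are partition functions of direct products of the $H_k$. In Section~\ref{sec:cones} we show that these products are $p$-rigid and pairwise nonisomorphic. A counting argument in the style of Lov\'asz \cite{Lov} then yields a gadget that removes all monomials except those on one underlying graph. The technique of obtaining gadgets modulo $p$ from a description of the automorphisms of direct products is due to Bulatov and Kazeminia \cite{BK}.

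\smallskip
\textbf{Nonvanishing.}
In Section~\ref{sec:nonzero} we prove that what is left after applying the gadget is nonzero with probability bounded away from $0$. We pin $O(\log n)$ further vertices, until the remaining sum is a product of nonzero factors. A direct estimate loses a constant factor at each pinning. We recover this loss by trying $16$ places at once. Tameness is used only here.

\smallskip
Section~\ref{sec:uniform} combines these steps and proves Theorems~\ref{the:uniform} and~\ref{the:law}. In Section~\ref{sec:failure} we use closed cliques of weight $0$ to express domination and prove Theorem~\ref{the:failure}.

\section{Products of cones and gadgets}\label{sec:cones}

In this section and the next one, $p$ is fixed and weights lie in $\zF_p$.

\subsection{Factorization}

A direct product of cones is a cone. Its closed sets are exactly the products of closed sets of the factors, and such a product is a clique if and only if each factor is. Hence a product is tame if and only if all its factors are tame.

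The next lemma is a weighted version of a special case of McKenzie's refinement theorem \cite{McK}; see also \cite{HIK}. Order the vertices of a cone by setting $x\le y$ if $N(x)\supseteq N(y)$. This is a partial order with least element $o$, and on a product it is the product order.

\begin{lemma}\label{lem:refine}
Every isomorphism $\prod_sH_s\to\prod_tH'_t$ between products of prime cones is induced by a bijection between the two families of factors and isomorphisms between corresponding factors.
\end{lemma}

\begin{proof}
Identify the two products. Let $e_s$ be the map that replaces all coordinates but the $s$th with $o$, and let $A_s\cong H_s$ be its image. Define $f_t$ and $B_t\cong H'_t$ in the same way from the second product. The set $A_s$ is a down-set, and $e_s(x)$ is its greatest element below $x$. The same holds for $B_t$ and $f_t$. Thus both $e_sf_t(x)$ and $f_te_s(x)$ are the greatest element of $A_s\cap B_t$ below $x$, and so $e_s$ commutes with $f_t$.

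It follows that $x\in A_s$ if and only if $f_t(x)\in A_s$ for all $t$. In other words, $A_s$ is the direct product of the induced weighted subgraphs $A_s\cap B_t$, which are therefore cones. As $A_s$ is prime, it lies in one $B_t$. By symmetry $A_s=B_t$, and then $e_s=f_t$.
\end{proof}

\subsection{Rooted cones}

A \emph{rooted cone} with root set $J$ is a pair $(H,\rho)$, where $H$ is a cone and $\rho:J\to V(H)$. We call $\rho(v)$ the \emph{color} of $v$. Isomorphisms have to respect $\rho$. For a graph $G$ with $J\sse V(G)$, set
\[
Z_{H,\rho}(G)=\sum_\sigma\ \prod_{v\notin J}\mu(\sigma(v)),
\]
where $\sigma:V(G)\to V(H)$ ranges over the extensions of $\rho$ that preserve every edge not contained in $J$. This function is multiplicative under direct products. The \emph{list} of a vertex $v\notin J$ is the closed set $N(S)$, where $S$ is the set of colors of the roots adjacent to $v$. Thus $Z_{H,\rho}(G)$ is the weighted number of list homomorphisms of $G-J$. Vertices with list $\{o\}$ have no effect on it.

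By a \emph{mixture} on $(H,\rho)$ we mean a function
\begin{equation}\label{eq:mixture}
W=\sum_ic_iZ_{(H,\mu_i),\rho}\qquad\text{with }c_i\in\zF_p\text{ and }\sum_ic_i\ne0,
\end{equation}
where the $(H,\mu_i)$ are tame cones with the same underlying graph $H$.

\begin{lemma}\label{lem:gadget}
Let $(H_1,\rho_1),\dots,(H_s,\rho_s)$ be pairwise nonisomorphic rooted cones with root set $J$, where every $H_i$ is tame, $p$-rigid and prime. Let $\Pi:\zF_p^s\to\zF_p$ be a nonzero function, and write $\Pi(G)=\Pi(Z_{H_1,\rho_1}(G),\dots,Z_{H_s,\rho_s}(G))$. There is a graph $H$ with the following property.

For every $j_0\ge2$ there are a finite set $F$ disjoint from $J$, a map $g:J\cup F\to V(H)$ that takes every value at least $j_0$ times, and a mixture $W$ on $(H,g)$, such that whenever $W(G)\ne0$, we have $\Pi(G')\ne0$ for some graph $G'$ that differs from $G$ only on pairs of vertices contained in $J\cup F$ and meeting $F$.
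\end{lemma}

\begin{proof}
Write $\Pi$ as a polynomial in which all exponents are less than $p$. Then $\Pi(G)=\sum_i\gamma_iZ_{M_i,\eta_i}(G)$, where $\gamma_i\ne0$ and the $(M_i,\eta_i)$ are the direct products that correspond to the monomials. They are tame. By Lemma~\ref{lem:refine} they are pairwise nonisomorphic, and the product with exponents $e_1,\dots,e_s$ has $\prod_k|\Aut(H_k,\rho_k)|^{e_k}e_k!$ automorphisms. This number is not divisible by $p$.

Let $(H,\rho)$ be one of the $(M_i,\eta_i)$ with the most vertices, with its weights forgotten. Let $F$ consist of $j_x\ge j_0$ vertices of each color $x\in V(H)$, where the $j_x$ will be chosen below. Let $g$ be the coloring of $J\cup F$ that agrees with $\rho$ on $J$. Call a pair of vertices \emph{free} if it is contained in $J\cup F$ and meets $F$.

Making a pair $uv$ an edge restricts a partition function to the maps for which $\sigma(u)$ and $\sigma(v)$ are adjacent. Subtracting this from the value with $uv$ a nonedge restricts it to the other maps. Hence a signed sum of the values $\Pi(G')$ equals $\sum_i\gamma_iZ'_i$, where $Z'_i$ is the weighted sum over the extensions $\sigma$ of $\eta_i$ that preserve the edges not contained in $J\cup F$ and satisfy the following condition: for each free pair $uv$, the vertices $\sigma(u),\sigma(v)$ are adjacent in $M_i$ if and only if $g(u),g(v)$ are adjacent in $H$.

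Consider such a $\sigma$. If $u,u'\in F$ have different colors, some color is adjacent to exactly one of $g(u),g(u')$, and this color occurs in $F-\{u,u'\}$. So $\sigma(u)\ne\sigma(u')$. Since $|V(M_i)|\le|V(H)|$, we have $\sigma=\tau g$ on $F$ for a bijection $\tau:V(H)\to V(M_i)$. The free pairs inside $F$ show that $\tau$ is an isomorphism of graphs. The free pairs meeting $J$ show that $\tau\rho=\eta_i$, because $M_i$ has no twins. Conversely, every such $\tau$ satisfies the condition.

Pull the weights of $M_i$ back to $H$ along $\tau$, and collect the terms that give the same weighting $\mu$. The signed sum becomes
\[
W(G)=\sum_\mu\gamma_\mu\Bigl(\prod_x\mu(x)^{j_x}\Bigr)Z_{(H,\mu),g}(G).
\]
At least one $\mu$ occurs. Each $\mu$ comes from only one $i$, so $\gamma_\mu=\gamma_i|\Aut(M_i,\eta_i)|\ne0$. The maps $j\mapsto\prod_x\mu(x)^{j_x}$ are distinct characters of $\zZ_{p-1}^{V(H)}$ and are therefore linearly independent. So the $j_x$ can be chosen to make the sum of the coefficients of $W$ nonzero.
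\end{proof}

\section{Nonvanishing of mixtures}\label{sec:nonzero}

Let $W$ be a mixture on $(H,g)$, where $g$ has $j_x\ge1$ roots of each color $x$. Add to the roots a Poisson number of further vertices with mean $n$, and let $G$ be the uniformly random graph on the resulting set.

\begin{proposition}\label{pro:nonzero}
There is $\kappa>0$, depending only on $p$ and the graph $H$, such that $\Pr[W(G)\ne0]\ge\kappa$ whenever $n$ is large enough in terms of $H$, $p$ and the $j_x$.
\end{proposition}

It will be essential that $\kappa$ does not depend on the number of roots. Implicit constants in this section depend only on $H$ and $p$.

\subsection{Two probabilistic lemmas}

Both lemmas are standard.

\begin{lemma}\label{lem:variance}
Let $Y$ be uniform in $\{0,1\}^N$, let $X$ be independent of $Y$, and let $f(X,Y)\in\{0,1\}$. Suppose that $f(X,\cdot)$ depends only on the coordinates in a set $D(X)$, and that each coordinate lies in $D(X)$ with probability at most $\delta$. Then $q(Y)=\E_Xf(X,Y)$ satisfies $\Var\,q\le\delta\,\E f$.
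\end{lemma}

\begin{proof}
Let $f_X=f(X,\cdot)$. Its Fourier coefficient $\widehat{f_X}(T)$ vanishes unless $T\sse D(X)$. For $T\ne\emptyset$ the Cauchy--Schwarz inequality thus gives $\widehat q(T)^2\le\delta\,\E_X\widehat{f_X}(T)^2$. Sum over $T$ and apply Parseval's identity.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $N$ be Poisson with mean $\lambda$, let $0\le s\le\lambda^{1/8}$ be an integer, and let $f$ take values in $[0,1]$. Each of $\E f(N)$ and $\E f(N+s)$ is at least $1-O(s\lambda^{-1/4})$ times the other, minus $O(e^{-\Omega(\sqrt\lambda)})$.
\end{lemma}

\begin{proof}
Both variables are within $2\lambda^{3/4}$ of $\lambda$, except with probability $O(e^{-\Omega(\sqrt\lambda)})$. For $k$ in that range,
\[
\frac{\Pr[N+s=k]}{\Pr[N=k]}=\frac{k(k-1)\cdots(k-s+1)}{\lambda^s}=1+O(s\lambda^{-1/4}).\qedhere
\]
\end{proof}

\subsection{Pinning}

From now until the end of the section, ``vertex of $G$'' means a vertex that is not a root. The numbers of vertices with the various lists are independent Poisson variables. The mean number of vertices whose list contains a color $h$ is
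\[
\nu(h)=n\prod_{x\notin N(h)}2^{-j_x}.
\]
Let $\ang h=N(N(h))=\{x: x\le h\}$, the smallest closed set containing $h$. Given that the list of a vertex contains $h$, the vertex has a neighboring root of every color in $N(h)$ with probability at least $2^{-|V(H)|}$. So the mean number of vertices with list exactly $\ang h$ is $\Omega(\nu(h))$.

\begin{lemma}\label{lem:pair}
Let $K\sse V(H)$ be a nonempty down-set that is not a clique. There are nonadjacent $a,b\in K$, possibly equal, such that $A=\ang a$ and $B=\ang b$ satisfy:
\begin{itemize}
\item[(1)] $(a,b)$ is the only nonadjacent pair in $A\times B$;
\item[(2)] for each $L\in\{A,B\}$ there is $z_L\in\{a,b\}$ with $L\cap N(z_L)\sse N(A\cup B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose nonadjacent $a,b\in K$ with $C=\ang a\cup\ang b$ as small as possible. Then $\ang x\cup\ang y=C$ for all nonadjacent $x,y\in C$.

If $a$ and $b$ are incomparable, they are the two maximal elements of $C$, so $\{a,b\}$ is the only nonadjacent pair in $C$. Then (1) holds, and (2) holds with $z_A=b$ and $z_B=a$.

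Otherwise, say, $b\le a$. Then $C=A$, every nonadjacent pair in $C$ contains $a$, and $a$ has no loop because $a\notin N(b)\supseteq N(a)$. Replace $b$ with a minimal nonneighbor of $a$ in $A$. Let $(x,y)\in A\times B$ be nonadjacent. If $x=a$, then $y=b$ by minimality. If $y=a$, then $b=a$, and minimality gives $x=a$. This proves (1), and (2) holds with $z_A=z_B=a$.
\end{proof}

Fix such a pair. A \emph{pinning} adds two new roots, of colors $a$ and $b$, with random edges to the vertices of $G$. It also multiplies each coefficient $c_i$ in \eqref{eq:mixture} by $\mu_i(a)\mu_i(b)$. The sum of the coefficients may vanish in the process, but $p-1$ pinnings restore all of them. A pinning divides $\nu(h)$ by $2$ or $4$ if $h\notin N(a)\cap N(b)$, in particular for $h=a,b$. It does not change the other values $\nu(h)$.

Let $\pi_i$ be the probability that $W\ne0$ after $i$ pinnings, and let $\nu_i$ be the value of $\min\{\nu(a),\nu(b)\}$ at that time.

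\begin{lemma}\label{lem:few}
If $\nu_i\ge R$, $s=O(\log R)$ and $R$ is large, then
$\pi_i\ge2^{-2s^2-1}\pi_{i+s}-O(e^{-R^{1/3}})$.
\end{lemma}

\begin{proof}
Add vertices $u_1,\dots,u_s$ with list $A$ and $v_1,\dots,v_s$ with list $B$. Take the alternating sum of $W$ over the $2^s$ graphs on these vertices whose edges are among $u_1v_1,\dots,u_sv_s$. By Lemma~\ref{lem:pair}(1), only the maps with $\sigma(u_k)=a$ and $\sigma(v_k)=b$ for all $k$ survive. Up to sign, this sum is $W$ after $s$ more pinnings. If it is nonzero, then $W\ne0$ for at least one of the at most $2^{2s^2}$ graphs on the added vertices. Lemma~\ref{lem:shift} removes the added vertices.
\end{proof}

The next lemma is the main step. It handles any number of pinnings at the cost of a single constant factor.

\begin{lemma}\label{lem:many}
If $\nu_i\ge R$ and $R$ is large, then $\pi_0\ge\pi_i/32-O(e^{-R^{1/3}})$.
\end{lemma}

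\begin{proof}
Before the first pinning, let $U$ and $V$ be the sets of vertices with lists $A$ and $B$, respectively. If $A=B$, assign each such vertex to $U$ or to $V$ by a fair coin. A vertex leaves $U\cup V$ when a pinning shrinks its list, and no vertex ever enters. A vertex of $U$ stays exactly as long as its list contains $a$, and similarly for $V$ and $b$. So at all times $|U|$, $|V|$ and the numbers of other vertices with each list are independent Poisson variables. The first two have means $\Omega(\nu(a))$ and $\Omega(\nu(b))$.

Let $\cS$ consist of the vertex set, the lists, the sets $U$ and $V$, and the status of all pairs of vertices not contained in $U\cup V$. Let $\Psi_k$ be the value, after $k$ pinnings, of
\[
\Psi=\E\,\min\bigl\{1/16,\ \Pr[W\ne0\mid\cS]\bigr\}.
\]
Then $\pi_k/16\le\Psi_k\le\pi_k$. We will prove that for $k<i$
\begin{equation}\label{eq:step}
\Psi_k\ge\bigl(1-O(\nu_k^{-1/4})\bigr)\Psi_{k+1}-O\bigl(e^{-\nu_k^{1/3}}\bigr).
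\end{equation}
As $\nu_k\ge2^{i-k}R$, the lemma follows by iterating \eqref{eq:step}.

Consider the situation after $k$ pinnings. By Lemma~\ref{lem:shift} we may add $16$ vertices to each of $U$ and $V$, with an error of the kind allowed in \eqref{eq:step}. A \emph{frame} is a tuple of distinct vertices $u_1,\dots,u_{16}\in U$ and $v_1,\dots,v_{16}\in V$. It is \emph{joined} if all pairs of its vertices, except possibly the pairs $u_lv_l$, are edges.

\smallskip
{\sc Claim 1.} If $|U|,|V|=\Omega(\nu_k)$, then the average over all frames of $\Pr[W\ne0\mid\cS,\text{ the frame is joined}]$ is at most $\frac43\Pr[W\ne0\mid\cS]+O(e^{-\Omega(\nu_k^2)})$.

\begin{proof}[Proof of Claim 1]
Fix $\cS$, and let $\xi$ be the number of joined frames divided by its expectation. The average in question is $\E[\xi\cdot1_{W\ne0}]$, and $\xi=O(1)$. Changing one pair inside $U$, inside $V$, or between them changes $\xi$ by $O(|U|^{-2})$, $O(|V|^{-2})$, or $O(|U|^{-1}|V|^{-1})$, respectively. The squares of these bounds, taken over all pairs, sum to $O(\nu_k^{-2})$. By the bounded differences inequality \cite{McD}, $\Pr[\xi>4/3]\le e^{-\Omega(\nu_k^2)}$.
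\end{proof}

Fix $\cS$ and a frame, and condition on the frame being joined. Let $x_l=1$ if $u_lv_l$ is a nonedge, and $x_l=0$ otherwise. A map that sends $u_l,v_l$ to nonadjacent colors sends them to $a,b$. This cannot happen for two indices $l\ne l'$, because $u_lv_{l'}$ is an edge. Therefore
\[
W=W_0+x_1W_1+\dots+x_{16}W_{16},
\]
where no $W_l$ depends on $x_1,\dots,x_{16}$. For $l\ge1$, the coefficient $W_l$ is the result of a pinning with $u_l,v_l$ as the new roots. Let $\alpha_l$ be the conditional probability that $W_l\ne0$, and let $\alpha$ be the average of $\alpha_1,\dots,\alpha_{16}$.

\smallskip
{\sc Claim 2.} The conditional probability that $W\ne0$ is at least $\frac43\min\{1/16,\alpha\}$.

\begin{proof}[Proof of Claim 2]
Let $O$ be the set of vertices of $U\cup V$ outside the frame. Let $Y$ be the graph on $O$, and let $X_l$ be the set of edges between $\{u_l,v_l\}$ and $O$. Call a vertex of $U\cup V$ with list $L$ \emph{inert for $l$} if it is adjacent to the new root of color $z_L$; if $a=b$, we mean $u_l$. By Lemma~\ref{lem:pair}(2), $W_l$ does not depend on any pair of nonroot vertices of $U\cup V$ that contains a vertex inert for $l$.

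All other vertices of the frame are inert for $l$, so $W_l$ is a function of $X_l$ and $Y$. The vertices of $O$ are inert for $l$ independently with probability $1/2$. By Lemma~\ref{lem:variance}, $q_l=\Pr[W_l\ne0\mid Y]$ has variance at most $\alpha_l/4$.

Let $T$ be the number of $l\ge1$ with $W_l\ne0$. These events are independent given $Y$. Hence $\E T=16\alpha$ and
\[
\E T^2\le16\alpha+\E\Bigl(\sum_lq_l\Bigr)^2\le16\alpha+(16\alpha)^2+16\sum_l\Var\,q_l\le80\alpha+256\alpha^2.
\]
If $\alpha>0$, it follows that
\[
\Pr[T>0]\ge\frac{(\E T)^2}{\E T^2}\ge\frac{\alpha}{5/16+\alpha}\ge\frac83\min\{1/16,\alpha\}.
\]
When $T>0$, we have $W\ne0$ for at least half of the values of $(x_1,\dots,x_{16})$.
\end{proof}

The hypothesis of Claim~1 fails with probability $e^{-\Omega(\nu_k)}$. When it holds, the two claims show that $\min\{1/16,\Pr[W\ne0\mid\cS]\}$ is at least the average over frames of $\min\{1/16,\alpha\}$, up to the additive error. Take expectations. By symmetry we may use the frame formed by the added vertices. By concavity and symmetry we may then replace $\alpha$ with $\alpha_1$. So it remains to compare $\E\min\{1/16,\alpha_1\}$ with $\Psi_{k+1}$.

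The instance that defines $W_1$ has the distribution obtained after $k+1$ pinnings, except for $30$ extra vertices. They have lists $A\cap N(a)\cap N(b)$ or $B\cap N(a)\cap N(b)$ and have left $U\cup V$. The pairs among them do not affect $W_1$, so we may regard these pairs as random. Let $\cS'$ be the analogue of $\cS$ for this instance. The pairs inside the new set $U\cup V$ are uniformly random given both $\cS$ and $\cS'$. Hence $\alpha_1=\E\bigl[\Pr[W_1\ne0\mid\cS']\bigm|\cS\bigr]$, and by Jensen's inequality
\[
\E\min\{1/16,\alpha_1\}\ge\E\min\bigl\{1/16,\Pr[W_1\ne0\mid\cS']\bigr\}.
\]
Each original vertex of $U\cup V$ is adjacent to both new roots with probability $1/4$. Thus the lists of the extra vertices occur outside the new $U\cup V$ with Poisson means $\Omega(\nu_k)$. Lemma~\ref{lem:shift} removes the extra vertices and gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:nonzero}}

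Let $R$ be a large constant, chosen below. Call the current distribution \emph{separated} if no $\nu(h)$ lies in $[1/R,R)$, and let $K=\{h:\nu(h)\ge R\}$. For large $n$, the initial distribution is separated and has $K=V(H)$. The set $K$ is always a down-set containing $o$.

Suppose that the distribution is separated and $K$ is not a clique. We perform the following \emph{phase}. Choose $a,b$ by Lemma~\ref{lem:pair}, and let $i\ge0$ be the largest multiple of $p-1$ with $\nu_i\ge R$. Let $s_0$ be the least multiple of $p-1$ greater than $2\log_2R$, and consider the situation after $i+s$ pinnings, for $s=s_0,2s_0,\dots,(|V(H)|+1)s_0$. For each color $h$, the number $\nu(h)$ lies in $[1/R,R)$ for at most one such $s$. So we can choose $s$ for which the distribution is separated again. We perform these $i+s$ pinnings.

The phase removes $a$ or $b$ from $K$ and restores the coefficients of $W$. By Lemmas~\ref{lem:few} and~\ref{lem:many},
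\[
\pi_0\ge e^{-O(\log^2R)}\,\pi_{i+s}-O(e^{-R^{1/3}}).
\]
After at most $|V(H)|$ phases, $K$ is a clique. Consider the event that every vertex has its list inside $K$ and that each list $L\sse K$ occurs a number $N_L$ of times that is divisible by $p-1$. The mean number of vertices with other lists is at most $|V(H)|/R$. The probability that a Poisson variable is divisible by $p-1$ is a positive continuous function of its mean in $[0,\infty)$ and tends to $1/(p-1)$. So the event has probability at least some $\kappa_0>0$ that does not depend on $R$.

On this event the edges of $G$ impose no constraints, and all lists are closed cliques. By tameness and Fermat's theorem,
\[
W=\sum_ic_i\prod_L\mu_i(L)^{N_L}=\sum_ic_i\ne0.
\]
Therefore the original probability is at least $\kappa_0e^{-O(\log^2R)}-O(e^{-R^{1/3}})$. This is positive for a suitable $R$ depending only on $H$ and $p$. \qed

\section{The limit distribution}\label{sec:uniform}

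\subsection{Prime cones}

We prove Theorem~\ref{the:uniform}. Let $\psi(z)=e^{2\pi\mathrm iz/m}$ and $Z=\sum_kc_kZ_{H_k}$, where the $c_k\in\zZ_m$ are not all zero. It suffices to show that $\E\,\psi(Z(G_n))\to0$. We discard the $H_k$ with $c_k=0$.

Let $t(H)$ be the largest number of pairs $(a_1,b_1),\dots,(a_t,b_t)$ of vertices of $H$ such that $a_i$ is not adjacent to $b_i$, while each of $a_i,b_i$ is adjacent to each of $a_j,b_j$ for $i\ne j$. The $a_i$ are then distinct, so $t(H)\le|V(H)|$. Put $t=\max_kt(H_k)$. We have $t\ge1$, since a prime cone is not a clique.

Choose an integer $d$ such that the vector of all $dc_k$ with $t(H_k)=t$ has prime additive order, say $p$. For these $k$ write $dc_k=(m/p)c'_k$. The $c'_k\in\zF_p$ are not all zero.

Fix a large integer $M$. Let $J$ be the union of $Mt$ disjoint pairs of vertices, arranged in $M$ rows and $t$ columns. Consider graphs $G$ containing $J$ in which any two vertices from different pairs are adjacent. For each of the $Mt$ pairs $e$, let $x_e=1$ if $e$ is a nonedge, and $x_e=0$ otherwise. For a set $T$ of pairs, let $D_{k,T}$ be the weighted number of maps to $H_k$ that send the pairs in $T$ to nonadjacent colors, send the other pairs to adjacent colors, and preserve all remaining edges of $G$. Then
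\[
Z=\sum_TD_T\prod_{e\in T}x_e,\qquad\text{where }D_T=\sum_kc_kD_{k,T}.
\]
The $D_{k,T}$ do not depend on $x$, and they vanish when $|T|>t(H_k)$. For $|T|=t$ put
\[
D'_T=\sum_{k:\,t(H_k)=t}c'_kD_{k,T}\in\zF_p,
\]
so that $dD_T=(m/p)D'_T$. We say that $J$ is \emph{diagonal} in $G$ if $D'_T\ne0$ for every row $T$, and $D'_T=0$ for every other set $T$ of $t$ pairs.

\smallskip
{\sc Claim 1.} Changing the status of a pair of vertices outside $J$, both adjacent to all of $J$, does not affect whether $J$ is diagonal.

\begin{proof}[Proof of Claim 1]
If $|T|=t$, every map counted by $D_{k,T}$ sends these two vertices to adjacent colors. Otherwise we would have $t(H_k)>t$.
\end{proof}

{\sc Claim 2.} If $J$ is diagonal, then $|\E_x\psi(Z)|\le\delta_M$, where $\delta_M\to0$ as $M\to\infty$.

\begin{proof}[Proof of Claim 2]
We use the argument of Babai, Nisan and Szegedy \cite{BNS} for the generalized inner product, which is also used in \cite{KK}. Apply the Cauchy--Schwarz inequality once for each of the first $t-1$ columns. This gives
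\[
|\E_x\psi(Z)|^{2^{t-1}}\le\E_y\Bigl|\E_{z\in\{0,1\}^M}\,\psi\Bigl(\sum_{l=1}^Mb_l(y)z_l\Bigr)\Bigr|.
\]
Here $y_e$ is the difference of two independent random bits, for each pair $e$ in the first $t-1$ columns. If $e_l$ is the last pair of row $l$, then $b_l(y)=\sum_TD_T\prod_{e\in T-\{e_l\}}y_e$, where $T$ ranges over the sets that contain $e_l$ and have one pair in every column. As $J$ is diagonal, only row $l$ contributes to $db_l(y)$. So $b_l(y)\ne0$ in $\zZ_m$ whenever all $y_e$ in row $l$ are nonzero. These events are independent and have probability $2^{1-t}$. Each nonzero $b_l(y)$ contributes a factor of absolute value at most $\cos(\pi/m)$. Hence the right side is at most $\bigl(1-2^{1-t}(1-\cos(\pi/m))\bigr)^M$.
\end{proof}

{\sc Claim 3.} The indicator that $J$ is diagonal has the form $\Pi(G)$ of Lemma~\ref{lem:gadget}.

\begin{proof}[Proof of Claim 3]
Work modulo $p$, and let $\mu_k$ be the weighting of $H_k$. We have
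\[
D_{k,T}=\sum_\rho\Bigl(\prod_{v\in J}\mu_k(\rho(v))\Bigr)Z_{H_k,\rho}(G),
\]
where $\rho:J\to V(H_k)$ ranges over the maps under which the two-element subsets of $J$ with nonadjacent colors are exactly the members of $T$. Such a map exists if $|T|=t(H_k)$.

Introduce one variable for each isomorphism class of the rooted cones $(H_k,\rho)$. The $H_k$ are pairwise nonisomorphic, so a class is an orbit of $\Aut(H_k)$, and its size is prime to $p$. Thus each $D'_T$ is a nonzero linear form in the variables. Different sets $T$ involve disjoint sets of variables. So the $D'_T$ can be given arbitrary values, and the indicator is a nonzero function of the variables.
\end{proof}

Apply Lemma~\ref{lem:gadget} to $\Pi$. It gives a graph $H$, and Proposition~\ref{pro:nonzero} gives $\kappa$. Choose a large $j_0$, and let $F$, $g$ and $W$ be as in the lemma. Let $\ve$ be the probability that a vertex joined to $J\cup F$ at random receives a list other than $\{o\}$. Every color but $o$ has a nonneighbor, so $\ve\le|V(H)|2^{-j_0}$. We may assume that $\ve\le\kappa/4$.

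Fix $Q$ disjoint copies $J_i\cup F_i$ of $J\cup F$ in $V(G_n)$. Condition on the event that any two vertices from different copies are adjacent, and so are any two vertices from different pairs of the same $J_i$. This changes the distribution of $Z(G_n)$ by $o(1)$ in total variation. Indeed, by symmetry the copies may be placed at random. The density of the resulting distribution with respect to that of $G_n$ is the number of placements having the required edges, divided by its expectation. Placements on disjoint vertex sets are independent, so this density has variance $O(1/n)$.

Let $W^{(i)}$ be the value of $W$ with root set $J_i\cup F_i$, and let $Y$ be the graph on the $n'$ vertices outside all copies. Vertices of the other copies have list $\{o\}$. Hence $W^{(i)}$ depends only on $Y$ and on the edges between the $i$th copy and $Y$. The number of vertices of $Y$ with list other than $\{o\}$ is binomial with parameters $n'$ and $\ve$. It is within $\ve$ of a Poisson variable of the same mean in total variation \cite{BH}. By Proposition~\ref{pro:nonzero}, $\Pr[W^{(i)}\ne0]\ge\kappa-\ve$ for large $n$.

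Given $Y$, the events $W^{(i)}\ne0$ are independent and have the same probability $q(Y)$. A pair of vertices of $Y$ affects $W^{(i)}$ only if neither has list $\{o\}$. So $\Var\,q\le\ve^2$ by Lemma~\ref{lem:variance}, and Chebyshev's inequality gives $\Pr[q<\kappa/2]\le16\ve^2/\kappa^2$.

Let $b$ be the number of pairs of vertices contained in $J\cup F$ and meeting $F$. Reveal all pairs that are not inside a single copy. By Claim~1, whether $J_i$ is diagonal now depends only on the $b$ corresponding pairs of the $i$th copy. By Lemma~\ref{lem:gadget}, it is diagonal with probability at least $2^{-b}$ if $W^{(i)}\ne0$. So the probability that no $J_i$ is diagonal is at most $16\ve^2/\kappa^2+(1-2^{-b-1}\kappa)^Q$.

Again by Claim~1, the set of diagonal copies does not depend on the bits $x_e$ of any copy. We may therefore pick the first diagonal copy, fix everything except its bits $x_e$, and apply Claim~2. We obtain
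\[
\limsup_{n\to\infty}|\E\,\psi(Z(G_n))|\le\delta_M+16\ve^2/\kappa^2+(1-2^{-b-1}\kappa)^Q.
\]
Let $Q\to\infty$, then $j_0\to\infty$, and then $M\to\infty$. Since $H$ and $\kappa$ do not depend on $j_0$, this proves Theorem~\ref{the:uniform}. \qed

\subsection{Arbitrary targets}

We prove Theorem~\ref{the:law}. Whp every set of at most $|V(H)|$ vertices of $G_n$ has a common neighbor. Assume this, and let $I$ be the image of a homomorphism from $G_n$ to $H$. Take one preimage of each member of $I$ and a common neighbor of these preimages. Its image $c$ lies in $I\cap N(I)$. So $c$ belongs to $N(I)$ and is adjacent to all of $N(I)$. Adding or removing $c$ pairs off the cliques in $N(I)$ other than $\{c\}$. Hence the sum of $(-1)^{|K|+1}$ over the cliques $K\sse N(I)$ equals $1$. Since $K\sse N(I)$ is equivalent to $I\sse N(K)$, summing over all homomorphisms gives
\begin{equation}\label{eq:incl}
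\hom(G_n,H)=\sum_{K\text{ a clique of }H}(-1)^{|K|+1}\hom\bigl(G_n,H[N(K)]\bigr).
\end{equation}

Give $H[N(K)]$ unit weights in $\zF_p$. It has two properties: some vertex is adjacent to all vertices, and every closed clique has nonzero weight. The second holds because its closed sets are closed in $H$. Repeatedly apply the first of the following operations that is possible:
\begin{itemize}
\item[(a)] merge two twins and add their weights;
\item[(b)] delete a vertex of weight $0$;
\item[(c)] restrict to the fixed points of an automorphism of order $p$.
\end{itemize}
None of them changes the partition function over $\zF_p$. For (c) the reason is that the discarded homomorphisms fall into orbits of size $p$ with constant weight.

The two properties are preserved as well. This is clear for (a). When (b) or (c) is applied, the vertex $o$ adjacent to all vertices is unique. It forms a closed clique, so it survives. Let $C'$ be a closed clique of the new graph, and compute $C=N(N(C'))$ in the old graph. From $C'\sse N(C')$ we get $C\sse N(C')=N(C)$, so $C$ is a closed clique. It is the least closed set containing $C'$, so its intersection with the new graph is $C'$. In case (c) it is also invariant under the automorphism. In both cases $C$ and $C'$ have the same weight.

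When no operation applies, divide all weights by the weight $w\ne0$ of $o$. The result is a tame cone, and it is $p$-rigid by Cauchy's theorem. It is a product of prime cones, possibly none, each of which is tame and $p$-rigid. So each term of \eqref{eq:incl} is congruent to $\pm w^n$ times a product of partition functions of such cones. As $w^n$ depends only on $n$ modulo $p-1$, this gives the polynomials $P_e$. The last assertion of the theorem follows from Theorem~\ref{the:uniform} with $m=p$. \qed

\section{Targets without a limit}\label{sec:failure}

We now prove Theorem~\ref{the:failure}. The construction balances independence against domination, as do the kernel properties that Le Bars \cite{LB} used to refute zero--one laws.

\subsection{The target graph}

A \emph{configuration} in $G$ is a tuple $(I_1,I_2,I_3,I_4)$ of disjoint sets of vertices such that
\begin{itemize}
\item their union $I$ is independent, and $I_3$ and $I_4$ are nonempty;
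\item every vertex outside $I$ has a neighbor in $I_2$;
\item every vertex outside $I$ that has a neighbor in $I_3$ has a neighbor in $I_1$.
\end{itemize}

\begin{lemma}\label{lem:target}
There is a graph $H$ such that, for every connected $G$, $\hom(G,H)$ is congruent modulo $p$ to the number of configurations in $G$.
\end{lemma}

\begin{proof}
For $S\sse\{1,2,3,4\}$, let $\varphi(S)=1$ if $2\in S$ and either $1\in S$ or $3\notin S$. Let $\varphi(S)=0$ otherwise. By M\"obius inversion there are integers $n_T\ge0$ such that $\sum_{T\supseteq S}n_T\equiv\varphi(S)\pmod p$ for all $S$.

Let $H_0$ consist of four pairwise nonadjacent loopless vertices $c_1,\dots,c_4$ and a clique. For each $T$, the clique has $n_T$ vertices that are adjacent to $c_i$ exactly when $i\in T$. Fix the preimages $I_i$ of the $c_i$, whose union has to be independent. The other vertices of $G$ are then mapped independently. A vertex that has neighbors in exactly the sets $I_i$ with $i\in S$ has $\varphi(S)$ possible images modulo $p$.

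To require $I_3,I_4\ne\emptyset$, let $H$ be the disjoint union of $H_0$, $H_0-\{c_3,c_4\}$, and $p-1$ copies of each of $H_0-c_3$ and $H_0-c_4$.
\end{proof}

Since $G_n$ is whp connected, it remains to count its configurations.

\subsection{The first moment}

Let $L=\log_2n$. Whp $G_n$ has no independent set with more than $2L$ vertices. Also, by the Chernoff and union bounds, whp every pattern of adjacency to at most $L-3\log_2L$ vertices is realized by more than $2L$ other vertices. So we need to consider only configurations in which
\[
k_1=|I_1|+1\qquad\text{and}\qquad k_2=|I_2|
\]
are both $L+O(\log L)$. Put $s=k_1+k_2$ and $t_i=n2^{-k_i}$.

Call a configuration \emph{basic} if $|I_3|=|I_4|=1$. Its two \emph{parts} are $I_1\cup I_3$ and $I_2$, of sizes $k_1$ and $k_2$. For each part, exactly one pattern of adjacency to it is \emph{forbidden} to the vertices outside $I$. The expected number of basic configurations with given $k_1,k_2$ is
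\begin{equation}\label{eq:first}
(1+o(1))\frac{k_1\,n^{s+1}}{k_1!\,k_2!}\,2^{-s(s+1)/2}e^{-t_1-t_2}
=(1+o(1))\,k_1\prod_{i=1}^2\frac{t_i^{(s+1)/2}e^{-t_i}}{k_i!}.
\end{equation}
Both $\log t_i$ and $(s+1)/2-k_i$ are $O(\log L)$. By Stirling's formula, \eqref{eq:first} equals
\[
n^{o(1)}\prod_{i=1}^2e^{-k_i(u_i-1-\ln u_i)},\qquad\text{where }u_i=t_i/k_i.
\]
This is always at most $n^{o(1)}$, and it is $n^{-\Omega(1)}$ if $|u_i-1|\ge1/5$ for some $i$. Each additional vertex in $I_3$ or $I_4$ multiplies the upper bound by at most $n2^{-s}=n^{-1+o(1)}$. There are $(\log L)^{O(1)}$ choices of sizes, so whp all configurations are basic.

Let $k\to\infty$ through the integers. Every arithmetic progression contains a sequence of each of the following two kinds.

If $n=\frac32k2^k+O(1)$, then $u_i=(\frac32+o(1))2^{k-k_i}$. So $|u_i-1|\ge1/5$ for all the sizes considered, and whp there is no configuration. This proves the first assertion of Theorem~\ref{the:failure}.

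If $n=t2^k+O(1)$ with $t=k+\sqrt{k\ln k}$, then in the same way whp every configuration is basic and has $k_1=k_2=k$. Let $X$ be the number of such configurations. By \eqref{eq:first} and Stirling's formula,
\[
\E X=(1+o(1))\,kt\Bigl(\frac{t^ke^{-t}}{k!}\Bigr)^2\longrightarrow\lambda=\frac1{2\pi}.
\]

\subsection{The second moment}

\begin{lemma}\label{lem:second}
For $n=t2^k+O(1)$ as above, $\E[X(X-1)]\le\lambda^2+o(1)$.
\end{lemma}

\begin{proof}
A \emph{candidate} is a tuple of disjoint sets of sizes $k-1,k,1,1$. Put $r=2k+1$. In what follows we impose the forbidden patterns of two candidates only on the vertices outside both. This can only increase the probability that both are configurations. It changes the probability for each one separately by a factor $1+o(1)$.

Fix a candidate with vertex set $I$ and condition on its being a configuration. We show that the expected number of other candidates that are configurations is at most $\lambda+o(1)$. Let $I'$ be the vertex set of the second candidate, and let $j=|I\cap I'|$. Call the second candidate \emph{close} if one of its parts has at most $\sqrt k$ vertices outside some part of the first. A given set $I'$ carries at most $r^24^k$ candidates, and $n^{o(1)}$ of them are close.

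Suppose that the second candidate is not close. Any two of the four parts then cover at least $k+\sqrt k$ vertices. So a vertex avoids all four forbidden patterns with probability $1-4\cdot2^{-k}+O(2^{-k-\sqrt k})$. The conditional probability that all outside vertices avoid the patterns of the second candidate is therefore $(1+o(1))e^{-2t}$, as it is without conditioning. Note that $r^24^ke^{-2t}=n^{-\Omega(1)}$.

\smallskip
{\sc Case 1.} $j\le k/2$. No such candidate is close. The fraction of candidates with overlap $j$ is at most $(r^2/n)^j$. Conditioning multiplies the probability that $I'$ is independent by $2^{\binom j2}$. The contribution is at most
\[
(\lambda+o(1))\sum_{j\ge0}\bigl(r^22^{k/4}/n\bigr)^j=\lambda+o(1).
\]

{\sc Case 2.} $k/2<j<r$. Put $d=r-j$. The expected number of independent sets $I'$ with overlap $j$ is at most
\[
(rn)^d\,2^{-dj-\binom d2}\le\bigl(rn2^{-5k/4}\bigr)^d=n^{-(1/4-o(1))d}.
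\]
Each of them carries at most $n^{o(1)}+n^{-\Omega(1)}$ configurations in expectation. The sum over $d\ge1$ is $o(1)$.

\smallskip
{\sc Case 3.} $I'=I$. The candidates that are not close contribute $n^{-\Omega(1)}$. A candidate on $I$ is determined by its two forbidden patterns, since only one of them prescribes an edge. So the second candidate has a forbidden pattern that differs from both patterns of the first.

Given that a vertex realizes this pattern, it avoids each pattern of the first candidate with probability at least $1/2$, independently. Thus a vertex that avoids both patterns of the first candidate realizes this one with probability at least $2^{-k-2}$. Each close candidate is therefore a configuration with conditional probability at most $e^{-(1/4-o(1))t}=n^{-\Omega(1)}$. The close candidates contribute $o(1)$ in total.
\end{proof}

For every nonnegative integer $X$ we have $1_{X=1}\ge X-X(X-1)$. By Lemma~\ref{lem:second},
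\[
\Pr[X=1]\ge\lambda-\lambda^2-o(1),
\]
and $\lambda-\lambda^2>1/8$. Together with Lemma~\ref{lem:target}, this proves the second assertion of Theorem~\ref{the:failure}. \qed

\end{document}
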